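# A short proof that translates of the primes are 2-accessible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landman and Robertson proved that, for odd $t$, every 2-coloring of the positive integers contains arbitrarily long monochromatic sequences whose gaps have the form $p+t$ with $p$ prime. Their proof rests on Balog's theorem on prime $k$-tuples on average. We give a one-page proof that finds no configurations of primes at all. It uses the pigeonhole principle and two classical qualitative equidistribution theorems. The argument extends to more colors and settles the open case of even $t$. Separately, we give a short proof of their theorem on chains of primes, and obtain an infinite chain.

## 1. Introduction

Let $P$ be the set of primes. For $t\in\mathbb Z$ put $S_t=(P+t)\cap\{1,2,\dots\}$. A sequence $x_1<\dots<x_k$ is an *$S$-diffsequence* if $x_{i+1}-x_i\in S$ for all $i$. Let $f(S,k;r)$ be the least $N$, if there is one, such that every $r$-coloring of $[1,N]$ contains a monochromatic $k$-term $S$-diffsequence. The set $S$ is *$r$-accessible* if $f(S,k;r)$ exists for all $k$.

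### Previous results

Landman and Robertson [LR] proved the following for every odd $t\ge1$.

* **(A)** $S_t$ is 2-accessible. This is the result announced in their abstract, and is their Corollary 4.5.
* **(B)** The primes contain arbitrarily long $S_t$-diffsequences. This is their Theorem 4.4.

They deduce (A) from (B). To prove (B) they invoke Balog's theorem [Ba] that the Hardy–Littlewood $k$-tuples asymptotic holds on average. They then count admissible tuples and bound the $k$-dimensional singular series from below.

I know of no other published proof for general odd $t$. For $t=\pm1$, accessibility with any number of colors follows from Sárközy's theorem on shifted primes [Sá], because intersective sets are accessible (Guerreiro, Ruzsa and Silva [GRS]; see also [Q1]). For other $t$, the set $S_t$ is not intersective.

Quester [Q2] recently proved that $P=S_0$ is 2-accessible, using the Szemerédi theorem for shifted primes of Frantzikinakis, Host and Kra. The case of even $t>0$ was raised in [LR] and is left open in [Q2, Question 1].

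### Results

**Theorem 1.** *Let $r\ge2$, and let $t$ be an integer not divisible by any prime $\le r$. Then $f(S_t,k;r)$ exists for every $k$. In particular, $S_t$ is 2-accessible for every odd $t$.*

**Theorem 2.** *For every odd integer $t$ there is an infinite sequence of primes $p_1<p_2<\cdots$ with $p_{i+1}-p_i\in S_t$ for all $i$.*

**Theorem 3.** *$S_t$ is 2-accessible for every even $t\ge0$.*

The main contribution is the proof of Theorem 1, and hence of (A), in Section 2. It bypasses (B), and needs no prime tuples, singular series or error terms. Its only inputs about primes are the following, where $e(x)=e^{2\pi ix}$.

* **(D)** (Prime number theorem for a fixed progression [Da].) If $\gcd(a,W)=1$, the number of primes $p\le X$ with $p\equiv a \pmod W$ is asymptotic to $\pi(X)/\varphi(W)$.
* **(V)** (Vinogradov [Vi].) For each fixed irrational $\alpha$, we have $\sum_{p\le X}e(p\alpha)=o(\pi(X))$.

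Some information on $p\alpha$ modulo 1 is unavoidable. A set $S$ is not 2-accessible if, for some $\alpha$ and some $\eta>0$, all the fractional parts $\{s\alpha\}$ with $s\in S$ lie in $[\eta,1/2]$; see [Q1].

Section 3 is independent of Section 2 and proves Theorem 2, which strengthens (B). There a greedy choice replaces the $k$-tuple analysis, and the only inputs are two textbook estimates for one exponential sum. Section 4 obtains Theorem 3 by a small change in Section 2. No lemma of [LR] is used.

**Credit for ideas.** The height function in Section 2 comes from the Gallai–Roy theorem on directed paths, and a related device appears in [GRS]. Separating the rational and irrational parts of a spectral measure is the method of Furstenberg [Fu] and of Kamae and Mendès France [KM]. Lemma 5 is a weak form of a classical almost-all theorem (van der Corput, Estermann, Chudakov, Lavrik). We prove it by a shortened version of the usual argument [Va, §3.2].

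## 2. Proof of Theorem 1

Write $\mathbb T=\mathbb R/\mathbb Z$. Let $\gcd(a,W)=1$ and let $\alpha$ be irrational. The indicator of $p\equiv a\pmod W$ is $\frac1W\sum_{j=1}^W e(j(p-a)/W)$, and each $\alpha+j/W$ is irrational. So (D) and (V) show that

$$\text{the mean of } e(p\alpha) \text{ over the primes } p\le X,\ p\equiv a \ (\mathrm{mod}\ W), \text{ tends to } 0. \tag{1}$$

The next lemma says that a Fourier transform which vanishes on $S_t$ is small on average over whole progressions.

**Lemma 4.** *Let $t\in\mathbb Z$ and let $\sigma$ be a finite complex Borel measure on $\mathbb T$. Suppose that $\gamma(m)=\int e(m\alpha)\,d\sigma(\alpha)$ vanishes for all $m\in S_t$. Then for every $\varepsilon>0$ there is an integer $W\ge1$ such that*

$$\limsup_{X\to\infty}\Big|\frac1X\sum_{j=1}^X\gamma(b+uWj)\Big|\le\varepsilon$$

*for all integers $b,u$ with $\gcd(b-t,W)=1$ and $u\ne0$.*

*Proof.* Let $E_W$ be the set of rational $\alpha\in\mathbb T$ with $W\alpha\neq0$. The sets $E_{w!}$ decrease to the empty set, so we can fix $W$ with $|\sigma|(E_W)\le\varepsilon/2$.

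Let $A_X(\alpha)$ be the mean of $e(m\alpha)$ over $m=b+uWj$, $1\le j\le X$. Let $B_X(\alpha)$ be its mean over those $m\in S_t$ with $m\le X$ and $m\equiv b\pmod W$. There are three cases.

* If $W\alpha=0$, then $A_X(\alpha)=B_X(\alpha)=e(b\alpha)$.
* If $\alpha$ is irrational, then $A_X(\alpha)\to0$ by summing a geometric series, and $B_X(\alpha)\to0$ by (1) with $a=b-t$.
* If $\alpha\in E_W$, then $|A_X(\alpha)-B_X(\alpha)|\le2$.

Dominated convergence gives $\limsup_X|\int(A_X-B_X)\,d\sigma|\le\varepsilon$. By hypothesis $\int B_X\,d\sigma=0$, and $\int A_X\,d\sigma$ is the average in the statement. ∎

*Proof of Theorem 1.* Suppose that $f(S_t,k;r)$ does not exist. For each $N$, fix an $r$-coloring of $[1,N]$ with no monochromatic $k$-term $S_t$-diffsequence.

**Step 1: a Fourier transform vanishing on $S_t$.** Define the *height* $h(x)\in\{1,\dots,k-1\}$ to be the length of the longest monochromatic $S_t$-diffsequence ending at $x$. For $x,y\in[1,N]$, write $x\succeq y$ if $x$ and $y$ have the same color and $h(x)\ge h(y)$. Any two points of the same color are comparable. Also

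$$x\succeq y\quad\Longrightarrow\quad y-x\notin S_t, \tag{2}$$

since otherwise a longest sequence ending at $x$ could be extended to $y$. For $m\in\mathbb Z$ put

$$\gamma_N(m)=\frac1N\,\#\{x: x\succeq x+m\}=\int_{\mathbb T} e(m\alpha)g_N(\alpha)\,d\alpha,
\qquad\text{where}\quad g_N(\alpha)=\frac1N\sum_{x\succeq y}e((x-y)\alpha).$$

Partition $[1,N]$ into at most $rk$ cells according to color and height. For each cell $C$ let $F_C(\alpha)=\sum_{x\in C}e(x\alpha)$. Then $g_N$ is a sum of at most $(rk)^2$ functions $F_C\overline{F_{C'}}/N$. Each has $L^1$ norm at most 1, by Cauchy–Schwarz and Parseval.

Hence a subsequence of the measures $g_N\,d\alpha$ converges weak-\* to a finite complex measure $\sigma$. Along this subsequence, $\gamma_N(m)\to\gamma(m)=\int e(m\alpha)\,d\sigma$ for every $m$. By (2), $\gamma$ vanishes on $S_t$.

**Step 2: pigeonhole.** Fix $m\ge1$. For each $n\in[1,N-rm]$, two of the points $n,n+m,\dots,n+rm$ have the same color. So $n+im\succeq n+i'm$ for some $i\ne i'$. A given pair $(i,i')$ occurs for at most $N\gamma_N((i'-i)m)$ values of $n$. Dividing by $N$ and passing to the limit gives

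$$\sum_{\substack{0\le i,i'\le r\\ i\ne i'}}\gamma\big((i'-i)m\big)\ \ge\ 1\qquad\text{for all } m\ge1. \tag{3}$$

**Step 3: averaging.** Take $W$ from Lemma 4 with $\varepsilon<1/(r(r+1))$. Let $d$ be the product of the primes that divide $W$ but not $t$. If $0<|u|\le r$, then $u$ is coprime to $t$, so each prime factor of $W$ divides exactly one of $ud$ and $t$. Thus $\gcd(ud-t,W)=1$.

Average (3) over $m=d+Wj$, $1\le j\le X$, and let $X\to\infty$. Lemma 4 applies to each of the $r(r+1)$ terms, with $u=i'-i$ and $b=ud$. We get $1\le r(r+1)\varepsilon<1$, a contradiction. ∎

This completes the proof of (A).

## 3. An infinite chain of primes

**Lemma 5.** *For large $N$, all but $O(N/\log^3N)$ even integers $n\in[1,N/2]$ have at least $N/(10\log^2N)$ representations as a difference of two primes in $[1,N]$.*

The point is that there are far fewer exceptions than representations. So a chain can always be continued to a prime that is not exceptional.

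*Proof of Theorem 2.* Call a prime $p$ *$N$-good* if there are at least $N/(10\log^2N)$ primes $p'\le N$ for which $p'-p-t$ is prime. Let $N$ be large in terms of $t$. Lemma 5, applied at scale $3N$ to the numbers $n=p+t$, shows that

$$\text{all but } O(N/\log^3N) \text{ primes } p\le N \text{ are } 3N\text{-good}. \tag{4}$$

In particular, good primes exist at arbitrarily large scales.

Now let $p$ be $N$-good. Among the $N/(10\log^2N)$ or more corresponding primes $p'$, at most $|t|$ satisfy $p'\le p$. By (4), only $O(N/\log^3N)$ fail to be $3N$-good. So there is a $3N$-good prime $p'>p$ with $p'-p\in S_t$. Repeat with $(p',3N)$ in place of $(p,N)$, and continue indefinitely. ∎

It remains to prove the lemma. Put

$$L=\log N,\qquad Q=L^{13},\qquad F(\alpha)=\sum_{p\le N}(\log p)\,e(p\alpha),\qquad v(\beta)=\sum_{m=1}^Ne(m\beta).$$

We use two standard estimates, in which $a/q$ is in lowest terms and $c>0$ is a constant. The first is the Siegel–Walfisz theorem after partial summation [Va, Lemma 3.1]:

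$$F(a/q+\beta)=\frac{\mu(q)}{\varphi(q)}v(\beta)+O\big(Ne^{-c\sqrt L}\big)\qquad(q\le Q,\ |\beta|\le Q/N). \tag{5}$$

The second is Vinogradov's bound [Va, Theorem 3.1]:

$$F(\alpha)\ll L^4\big(Nq^{-1/2}+N^{4/5}+N^{1/2}q^{1/2}\big)\qquad(q\le N,\ |\alpha-a/q|\le q^{-2}). \tag{6}$$

*Proof of Lemma 5.* Let

$$R(n)=\sum_{\substack{p,p'\le N\\ p'-p=n}}\log p\,\log p'=\int_{\mathbb T}|F(\alpha)|^2e(-n\alpha)\,d\alpha .$$

Each representation contributes at most $L^2$. So it suffices to prove $R(n)\ge N/10$ outside an exceptional set of the stated size.

Let $\mathfrak M\subset\mathbb T$ be the union of the arcs in (5). For large $N$ they are disjoint and have total length at most $2Q^3/N$. Write $R=R_1+R_2$, where $R_1$ is the integral over $\mathfrak M$ and $R_2$ is the integral over its complement.

**Minor arcs.** By Dirichlet's approximation theorem, each $\alpha$ satisfies $|\alpha-a/q|\le Q/(qN)$ for some reduced fraction with $q\le N/Q$. If $\alpha\notin\mathfrak M$, then $q>Q$, so (6) gives $|F(\alpha)|^2\ll N^2L^{-5}$. By Parseval,

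$$\sum_n|R_2(n)|^2=\int_{\mathbb T\setminus\mathfrak M}|F|^4\ll N^2L^{-5}\int_{\mathbb T}|F|^2\le N^3L^{-3}.$$

Hence $|R_2(n)|\le N/20$ for all but $O(N/L^3)$ integers $n$.

**Major arcs.** Let $n\in[1,N/2]$ be even. Since $|v(\beta)|\le1/(2|\beta|)$ for $0<|\beta|\le1/2$, extending the integral to all of $\mathbb T$ gives

$$\int_{|\beta|\le Q/N}|v(\beta)|^2e(-n\beta)\,d\beta=N-n+O(N/Q).$$

Let $c_q(n)=\sum_{a \bmod q,\ \gcd(a,q)=1}e(-an/q)$ be the Ramanujan sum. By (5),

$$R_1(n)=(N-n)\,\mathfrak S+O\Big(\frac NQ\sum_{q\le Q}\frac1{\varphi(q)}+Q^3Ne^{-c\sqrt L}\Big),
\qquad \mathfrak S=\sum_{q\le Q}\frac{\mu(q)^2}{\varphi(q)^2}\,c_q(n).$$

The error is $o(N)$, because $\varphi(q)\to\infty$.

We bound the finite sum $\mathfrak S$ directly. A squarefree $q$ factors uniquely as $gu$ with $g\mid n$ and $\gcd(u,n)=1$, and then $c_q(n)=\varphi(g)\mu(u)$. Therefore

$$\mathfrak S=\sum_{\substack{g\mid n\\ g\le Q}}\frac{\mu(g)^2}{\varphi(g)}\sum_{\substack{u\le Q/g\\ \gcd(u,n)=1}}\frac{\mu(u)}{\varphi(u)^2}.$$

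Each inner sum contains the term $u=1$, and involves only odd $u$ because $n$ is even. So each inner sum is at least

$$2-\prod_{p>2}\Big(1+\frac1{(p-1)^2}\Big)\ \ge\ 2-\exp\Big(\sum_{j\ge1}\frac1{4j^2}\Big)\ >\ 2-e^{1/2}\ >\ \frac13 .$$

Keeping only $g=1$ gives $\mathfrak S>1/3$. Thus, outside the exceptional set, $R(n)\ge N/6-N/20-o(N)\ge N/10$. ∎

## 4. Even translates

*Proof of Theorem 3.* Let $t\ge0$ be even, and suppose that $f(S_t,k;2)$ does not exist. Step 1 of Section 2 used no hypothesis on $t$, so it again provides $h$, $\succeq$ and $\gamma$. Put $s=t+2\in S_t$, and let $\Lambda$ consist of the following four functions of $m$:

$$m,\ \ -m,\ \ s+m,\ \ -s-m\quad\text{if }3\mid t;\qquad\qquad m,\ \ -m,\ \ s+m,\ \ s-m\quad\text{if }3\nmid t.$$

Fix $m\ge1$ and $n\in[1,N-ks-m]$. Consider the points $x_i=n+is$ and $y_i=x_i+m$, for $0\le i<k$. We claim that one of these points $z$ satisfies $z\succeq z+\lambda(m)$ for some $\lambda\in\Lambda$.

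Suppose not. Since $\pm m\in\Lambda$, the points $x_i$ and $y_i$ have different colors for each $i$.

* If $3\mid t$, then $x_i$ and $y_{i+1}$ also have different colors, since $\pm(s+m)\in\Lambda$. So $x_0,\dots,x_{k-1}$ is a monochromatic $S_t$-diffsequence, a contradiction.
* If $3\nmid t$, let $z_i$ be whichever of $x_i,y_i$ has the first color. Then $z_{i+1}-z_i\in\{s,s+m,s-m\}$. By (2) and our supposition, $z_i\not\succeq z_{i+1}$. So $h(z_0)<\dots<h(z_{k-1})$, although $h$ takes at most $k-1$ values.

This proves the claim. Counting over $n$ as in Step 2 gives

$$2k\sum_{\lambda\in\Lambda}\gamma(\lambda(m))\ge1\qquad\text{for all } m\ge1. \tag{7}$$

Take $W$ from Lemma 4 with $\varepsilon<1/(8k)$. We need $d\ge1$ such that all four numbers $\lambda(d)-t$ are coprime to $W$. By the Chinese remainder theorem, we may choose $d$ separately modulo each prime factor of $W$.

* Modulo 2, take $d\equiv1$. This works because $s$ and $t$ are even.
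* Modulo 3, when $3\mid t$, take $d\equiv2$. The four values are $2,1,1,2$.
* Modulo 3, when $3\nmid t$, take $d\equiv0$. The four values are $-t,-t,2,2$.
* Modulo a prime $\ge5$, at most four residues are forbidden, so one remains.

We have $\lambda(d+Wj)=\lambda(d)\pm Wj$. Averaging (7) over $m=d+Wj$ and applying Lemma 4 gives $1\le8k\varepsilon<1$, a contradiction. ∎

If $t$ is even and negative, then $S_t$ contains only odd numbers, and coloring by parity shows that it is not 2-accessible. Together with Theorems 1 and 3, this gives a complete answer: **$S_t$ is 2-accessible if and only if $t$ is odd or $t\ge0$.**
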